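\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oxi}{\overline{\xi}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sgn}{\mathrm{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorembe}{Theorem BE}
\renewcommand{\thetheorembe}{}

\begin{document}
\title{Approximation to non-real algebraic numbers by algebraic numbers of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can a non-real algebraic number $\xi$ of degree $d\ge n+2$
be approximated by algebraic numbers of degree at most $n$? Bugeaud
and Evertse showed that the exponents $w_n(\xi)$ and $w_n^*(\xi)$ of
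Mahler and Koksma are both equal to $(n-1)/2$ or both equal to
$n/2$. They left the choice between these values open for even
$n\ge 6$ and $n+3\le d\le 2n-2$. We solve this problem. The value
$n/2$ occurs if and only if $n$ is even and either
$1,\xi+\oxi,\xi\oxi$ are linearly dependent over $\QQ$, or $d=n+2$
and $\oxi\in\QQ(\xi)$. The exponents of all complex algebraic
numbers are therefore known. The same argument gives a version of
Sprind\v{z}uk's theorem for analytic curves in $\CC$. Finally, for
an algebraic number of degree $e$ over $\QQ_p$, we compute both
exponents for all $n<d$, apart from a number of values of $n$ that
is bounded in terms of $e$.
\end{abstract}

{\footnotesize{{\em Keywords}: approximation to algebraic numbers,
exponents of Mahler and Koksma, Subspace Theorem, products of
subspaces.

Math Subject Classification 2020: 11J68, 11J87, 11J61}}

\section{Introduction}

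Let $H(P)$ be the largest absolute value of a coefficient of
$P\in\ZZ[X]$. For an algebraic number $\alpha$, let $H(\alpha)$ be
the height of its minimal polynomial over $\ZZ$. Given $\xi\in\CC$
and a positive integer $n$, Mahler's exponent $w_n(\xi)$ and
Koksma's exponent $w_n^*(\xi)$ are the suprema of those $w$ for
which the inequalities
$$
0<|P(\xi)|\le H(P)^{-w}\qquad\mbox{and}\qquad 0<|\xi-\alpha|\le
H(\alpha)^{-w-1}
$$
have infinitely many solutions in integer polynomials $P$ and in
algebraic numbers $\alpha$ of degree at most $n$, respectively. By
Sprind\v{z}uk's theorem~\cite{sprindzuk}, both exponents equal $n$
for almost all real numbers and $(n-1)/2$ for almost all complex
numbers. Schmidt~\cite{schmidt}, extending Roth's theorem, proved
that $w_n(\xi)=w_n^*(\xi)=\min\{n,d-1\}$ for every real algebraic
$\xi$ of degree $d$.

For non-real algebraic numbers the exponents are not determined by
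the degree. This was discovered by Bugeaud and
Evertse~\cite[Theorems~1 and~4]{bug_eve}, whose paper we quote with
the numbering of its arXiv version. Put
$$
t_n(\xi):=\max_{\lambda\in\CC^*}\ \dim_\QQ\{P\in\QQ[X]: \deg P\le
n,\ P(\xi)\in\RR\lambda\}.
$$

\begin{theorembe}
Let $\xi$ be a non-real algebraic number of degree $d$. If $d\le
n+1$ then $w_n(\xi)=w_n^*(\xi)=(d-2)/2$. If $d\ge n+2$ then
$$
w_n(\xi)=w_n^*(\xi)=\max\left\{\frac{n-1}{2},\
t_n(\xi)-1\right\}\in\left\{\frac{n-1}{2},\ \frac n2\right\}.
$$
\end{theorembe}

Suppose that $d\ge n+2$. We call $\xi$ {\em $n$-exceptional} if $n$
is even and at least one of the following holds:
\begin{itemize}
\item[(i)] $1,\ \xi+\oxi,\ \xi\oxi$ are linearly dependent over $\QQ$;
\item[(ii)] $d=n+2$ and $\oxi\in\QQ(\xi)$.
\end{itemize}
The condition $\oxi\in\QQ(\xi)$ is equivalent to
$[\QQ(\xi):\QQ(\xi)\cap\RR]=2$. It is shown in~\cite[Theorems~2
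and~3]{bug_eve} that $n$-exceptional numbers have exponent $n/2$. It
is also shown there that a number which is not $n$-exceptional has
exponent $(n-1)/2$ provided that $n$ is odd, or
$\oxi\notin\QQ(\xi)$, or $d>2n-2$. The authors left the following
question unanswered.

\begin{problem}[Bugeaud, Evertse]\label{prob}
Is every non-real algebraic number of degree $d\ge n+2$ with
$w_n(\xi)=n/2$ necessarily $n$-exceptional?
\end{problem}

Thus the exponents remained unknown when $n\ge6$ is even, $n+3\le
d\le 2n-2$, $\oxi\in\QQ(\xi)$ and (i) fails. The same gap is
recorded by Bajpai and Bugeaud~\cite{baj_bug}, and we are not aware
of later progress on it. Our main result gives a positive answer to
Problem~\ref{prob}.

\begin{theorem}\label{th1}
Let $n\ge1$ and let $\xi$ be a non-real algebraic number of degree
at least $n+2$. Then
$$
w_n(\xi)=w_n^*(\xi)=\begin{cases} n/2&\mbox{if $\xi$ is
$n$-exceptional},\\ (n-1)/2&\mbox{otherwise}.\end{cases}
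$$
\end{theorem}

For example, let $m\ge5$ be odd, $\theta=2^{1/m}$ and
$\xi=(1+i)\theta$. Since $\xi^4=-4\theta^4$, we have
$\QQ(\xi)=\QQ(\theta,i)$ and $d=2m$. The numbers $1$,
$\xi+\oxi=2\theta$ and $\xi\oxi=2\theta^2$ are linearly independent,
so $w_n^*(\xi)=(n-1)/2$ for all $n\le 2m-3$. This is new for even
$n$ between $m+1$ and $2m-4$.

Define $\widetilde w_n(\xi)$ and $\widetilde w^*_n(\xi)$ in the same
way as $w_n(\xi)$ and $w_n^*(\xi)$, but with monic polynomials and
algebraic integers of degree at most $n+1$.
By~\cite[Theorem~5]{bug_eve}, for $d\ge n+2$ both of them equal
$(n-2)/2$ if $w_n(\xi)=n/2$, and $(n-1)/2$ otherwise. Hence
Theorem~\ref{th1} also settles the approximation by algebraic
integers.

\begin{corollary}
Under the assumptions of Theorem~\ref{th1}, one has $\widetilde
w_n(\xi)=\widetilde w^*_n(\xi)=(n-2)/2$ if $\xi$ is $n$-exceptional,
and $\widetilde w_n(\xi)=\widetilde w^*_n(\xi)=(n-1)/2$ otherwise.
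\end{corollary}

Theorem~\ref{th1} is proved in Sections~\ref{sec2} and~\ref{sec3}.
We start from relations found in~\cite[Lemmas~4.2 and~6.1]{bug_eve}.
There they are turned into polynomial identities of degree $2n-2$,
which is the reason for the condition $d>2n-2$. We read them instead
as saying that a certain product of two subspaces of a field has
unusually small dimension. As in the linear Kneser theorem of Hou,
Leung and Xiang~\cite{hlx}, this forces a subfield to appear.

The argument works over any ground field of characteristic zero. In
Section~\ref{sec4} we apply it over $\RR$ and combine it with the
extremality criterion of Aka, Breuillard, Rosenzweig and
de~Saxc\'e~\cite{abrs1,abrs2}.

\begin{theorem}\label{th2}
Let $I$ be an open interval and let $\xi:I\to\CC\setminus\RR$ be
real analytic. Suppose that $\xi(I)$ is contained neither in a
vertical line nor in a circle with real centre. Then for almost all
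$t\in I$ one has $w_n(\xi(t))=(n-1)/2$ for every $n\ge 1$.
\end{theorem}

Our last two results concern the $p$-adic setting, where the local
degree can be larger than two. Let $\xi\in\overline{\QQ}_p$ have
degree $d$ over $\QQ$ and degree $e$ over $\QQ_p$. As usual,
$w_n(\xi)$ and $w_n^*(\xi)$ are now defined by the inequalities
$$
0<|P(\xi)|_p\le H(P)^{-w-1}\qquad\mbox{and}\qquad
0<|\xi-\alpha|_p\le H(\alpha)^{-w-1},\quad
\alpha\in\overline{\QQ}_p.
$$
Let $S$ be the $\QQ$-span of all coefficients of the monic minimal
polynomial of $\xi$ over $\QQ_p$.

\begin{theorem}\label{th3}
If $e\ge2$ and $1\le n<d$ then
$$
\frac{n+1}{e}-1\le w_n(\xi)\le \frac ne.
$$
The upper bound is attained if and only if $e$ divides $n$ and
either $\dim_\QQ S=2$, or $d=n+e$ and $S\subset\QQ(\xi)$. For $e=2$
the lower bound is attained in all other cases.
\end{theorem}

For $e\ge3$ intermediate values occur. We say that a non-constant
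function $\varphi\in\QQ(X)$ without a pole at $\xi$ is {\em adapted}
to $\xi$ if
$$
[\QQ_p(\xi):\QQ_p(\varphi(\xi))]=\deg\varphi .
$$
Here $\deg\varphi$ is the larger of the degrees of the numerator and
the denominator of $\varphi$ in lowest terms. The function $X$ is
always adapted. Let $a(\xi)$ be the largest degree of an adapted
function. It is a divisor of $e$.

\begin{theorem}\label{th4}
There is an effectively computable number $C(e)$, independent of $p$
and $\xi$, such that for all $n$ with $C(e)\le n\le d-C(e)$,
\begin{equation}\label{th4_eq}
w_n(\xi)=w_n^*(\xi)=\frac ae\left(\left\lfloor \frac
na\right\rfloor+1\right)-1,\qquad\mbox{where } a=a(\xi).
\end{equation}
\end{theorem}

This is proved in Section~\ref{sec5}. We also show there
that~\eqref{th4_eq} can fail for small $n$ and for $n$ close to $d$.
For $e\ge 3$ we do not obtain a complete classification in these two
ranges.

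Throughout, $A\ll B$, $B\gg A$ and $A=O(B)$ all mean that $|A|\le
cB$ for a constant $c>0$. Unless stated otherwise, $c$ may depend on
all the fixed data, such as $\xi$ and $n$.

\section{Relation with a problem in linear algebra}\label{sec2}

We treat all settings together. Let $k\subset\Omega$ be fields of
characteristic zero and let $L=\Omega(\xi)$ be an extension of
$\Omega$ of finite degree $e$. Write
$$
g(X)=X^e+c_{e-1}X^{e-1}+\cdots+c_0,\qquad S:=k+kc_0+\cdots+kc_{e-1},
$$
where $g$ is the minimal polynomial of $\xi$ over $\Omega$. Put
$d:=[k(\xi):k]$, which may be infinite, and
$$
E_n:=k+k\xi+\cdots+k\xi^n\subset L .
$$
For $n<d$ this space has dimension $n+1$, and we define
\begin{equation}\label{eq_mu}
\mu_n(\xi):=\max_\Lambda\frac{\dim_k(E_n\cap\Lambda)}{\dim_\Omega\Lambda},
\end{equation}
where $\Lambda$ runs over the non-zero $\Omega$-subspaces of $L$.
The choice $\Lambda=L$ gives $\mu_n(\xi)\ge(n+1)/e$.

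For $k=\QQ$, $\Omega=\RR$ and non-real algebraic $\xi$, the space
$\Lambda$ is either $\CC$ or a real line. Therefore
$\mu_n(\xi)=\max\{(n+1)/2,t_n(\xi)\}$, and for $d\ge n+2$ Theorem~BE
says that
\begin{equation}\label{eq_complex}
w_n(\xi)=w_n^*(\xi)=\mu_n(\xi)-1.
\end{equation}

Next, let $k=\QQ$, $\Omega=\QQ_p$ and $1\le n<d<\infty$. We show by
the standard argument that
\begin{equation}\label{eq_padic}
w_n(\xi)=\mu_n(\xi)-1.
\end{equation}
Let $\Lambda$ attain the maximum $r/\rho$ in~\eqref{eq_mu}, where
$\rho=\dim_\Omega\Lambda$. There are $\gg H^r$ integer polynomials
$P$ of degree at most $n$ and height at most $H$ with
$P(\xi)\in\Lambda$. Their values lie in a fixed compact subset of
$\Lambda$, which can be covered by $O(\epsilon^{-\rho})$ balls of
radius $\epsilon\le1$. By the pigeonhole principle, the difference
of two of them satisfies $0<|P(\xi)|_p\ll H^{-r/\rho}$. Letting
$H\to\infty$, we get $w_n(\xi)\ge\mu_n(\xi)-1$.

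For the opposite inequality we use Schlickewei's $p$-adic Subspace
Theorem~\cite{schlickewei}. It states that if $\ell_1,\ldots,\ell_r$
are independent linear forms in $r$ variables with algebraic
coefficients in $\QQ_p$ and $\epsilon>0$, then all but finitely many
solutions $\mathbf{x}\in\ZZ^r$ of
\begin{equation}\label{eq_sub}
\prod_{i=1}^r|x_i|\cdot|\ell_i(\mathbf{x})|_p\le
\Big(\max_i|x_i|\Big)^{-\epsilon}
\end{equation}
lie in a finite union of proper subspaces of $\QQ^r$. (For $r=1$
this follows from $|x||x|_p\ge1$.)

Suppose that $|P(\xi)|_p\le H(P)^{-\nu}$ has infinitely many
solutions of degree at most $n$ for some $\nu>\mu_n(\xi)$. Let $V$
be a $\QQ$-space of polynomials of the smallest dimension $r$ that
contains infinitely many of them. Let $\rho$ be the dimension of the
$\QQ_p$-span of $\{P(\xi):P\in V\}$, so that $r/\rho\le\mu_n(\xi)$.
Denote by $x_1,\ldots,x_r$ the coordinates of $P$ in a basis of
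$V\cap\ZZ[X]$. The coordinates of $P(\xi)$ in the basis
$1,\xi,\ldots,\xi^{e-1}$ are $O(|P(\xi)|_p)$. They are linear forms
in $\mathbf{x}$ with coefficients in the number field
$\QQ(S)\subset\QQ_p$, and this system of forms has rank $\rho$.
Choose $\rho$ independent forms from it and complete them by
$r-\rho$ of the $x_i$. For our solutions the left hand side
of~\eqref{eq_sub} is then $O(H(P)^{r-\rho\nu})$, and $r-\rho\nu<0$.
So infinitely many solutions lie in a proper subspace of $V$. This
contradiction proves~\eqref{eq_padic}.

It remains to compute $\mu_n(\xi)$. We return to arbitrary $k$ and
$\Omega$ and begin with an upper bound. Let $\Lambda$ attain the
maximum $\mu=\mu_n(\xi)$, and put $\rho:=\dim_\Omega\Lambda$,
$W:=E_n\cap\Lambda$,
$$
\Lambda_j:=\Lambda+\xi\Lambda+\cdots+\xi^j\Lambda,\qquad W_j:=W+\xi
W+\cdots+\xi^jW\subset E_{n+j}\cap\Lambda_j .
$$
We claim that $\dim_kW_j\ge\mu\dim_\Omega\Lambda_j$. This is the
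usual behaviour of subspaces of maximal slope, compare~\cite{fal_wus}.
For $j=0$ we have equality. For $j\ge1$, the space $W\cap\xi
W_{j-1}$ lies in $E_n\cap(\Lambda\cap\xi\Lambda_{j-1})$, so its
dimension is at most $\mu\dim_\Omega(\Lambda\cap\xi\Lambda_{j-1})$.
By induction,
\begin{align*}
\dim_kW_j&=\dim_kW+\dim_kW_{j-1}-\dim_k(W\cap\xi W_{j-1})\\
&\ge\mu\big(\dim_\Omega\Lambda+\dim_\Omega\Lambda_{j-1}-
\dim_\Omega(\Lambda\cap\xi\Lambda_{j-1})\big)=\mu\dim_\Omega\Lambda_j.
\end{align*}
The only non-zero $\Omega$-subspace of $L$ that is stable under
multiplication by $\xi$ is $L$. Hence the spaces $\Lambda_j$ grow
strictly until they reach $L$, and $\Lambda_{e-\rho}=L$. We conclude
that
\begin{equation}\label{eq_chain}
\mu e\le\dim_kW_{e-\rho}\le\dim_kE_{n+e-\rho}\le n+e-\rho+1 .
\end{equation}
In particular,
\begin{equation}\label{eq_bounds}
\frac{n+1}{e}\le\mu_n(\xi)\le\frac ne+1 .
\end{equation}

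\section{The extremal case}\label{sec3}

In this section we decide when the upper bound in~\eqref{eq_bounds}
is attained.

\begin{proposition}\label{prop1}
Let $e\ge2$ and $1\le n<d\le\infty$. Then $\mu_n(\xi)=n/e+1$ if and
only if $e$ divides $n$ and either $\dim_kS=2$, or $d=n+e$ and
$S\subset k(\xi)$.
\end{proposition}

For $k$-subspaces $S,U$ of a field, $SU$ denotes the span of the
products $su$ with $s\in S$, $u\in U$. The following lemma can be
deduced from the main theorem of~\cite{hlx}. We give a direct proof.

\begin{lemma}\label{lem1}
Let $S$ and $U'\subset U$ be finite-dimensional $k$-subspaces of a
field extension of $k$. Suppose that
$$
1\in S,\qquad \dim S\ge3,\qquad U'\ne0,\qquad SU'\subset U,\qquad
\dim U\le\dim U'+1 .
$$
Then $[k(S):k]\le\dim U$.
\end{lemma}

Call a subspace $Z$ stable if $SZ\subset Z$. It is enough to find a
stable subspace $0\ne Z\subset U$. Indeed, multiplication by a
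non-zero element of $Z$ then embeds the domain $k[S]$ into $Z$, so
$k[S]$ is a field of degree at most $\dim U$.

We find $Z$ by induction on $\dim U$. Note that $\dim U\ge\dim
S\ge3$, so there is nothing to prove when $\dim U\le2$. We may
assume that neither $U'$ nor $U$ is stable. Choose $s\in S$ with
$sU'\not\subset U'$. Then $U=U'+sU'$ and $\dim U=\dim U'+1$. If we
had $sU\subset U$ then
$$
SU=SU'+sSU'\subset U+sU=U,
$$
which was excluded. Therefore $U\cap s^{-1}U$ is a proper subspace
of $U$. It contains $U'$, hence
\begin{equation}\label{eq_int}
U\cap s^{-1}U=U'.
\end{equation}
Now consider $U'':=U'\cap s^{-1}U'$. It is the kernel of the
non-zero map $U'\to U/U'$ given by multiplication by $s$, so $\dim
U''=\dim U'-1\ge1$. For $t\in S$ and $u\in U''$ we have $tu\in U$
and $s(tu)=t(su)\in SU'\subset U$. By~\eqref{eq_int}, $tu\in U'$.
Thus $SU''\subset U'$, and the induction hypothesis applies to the
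pair $U''\subset U'$. The lemma is proved.

\medskip
We turn to Proposition~\ref{prop1}. Suppose that $\mu_n(\xi)=n/e+1$
and keep the notation from the end of Section~\ref{sec2}.
Then~\eqref{eq_chain} forces $\rho=1$, and all three inequalities
in~\eqref{eq_chain} are equalities. Since $\mu=\dim_kW$ is an
integer, $n=eN$ for some integer $N\ge1$. We also get
\begin{equation}\label{eq_ext}
\dim_kW=N+1,\qquad d\ge n+e,\qquad E_{n+e-1}=W+\xi
W+\cdots+\xi^{e-1}W .
\end{equation}
Let $W':=W\cap E_{n-1}$. It has codimension at most one in $W$ and
is therefore non-zero. For $w\in W'$ the element $\xi^ew$ lies in
$E_{n+e-1}$. By~\eqref{eq_ext}, there are $w_0,\ldots,w_{e-1}\in W$
such that
$$
\sum_{i=0}^{e-1}w_i\xi^i=\xi^ew=-\sum_{i=0}^{e-1}c_iw\,\xi^i .
$$
All the elements $w_i$ and $c_iw$ belong to the same $\Omega$-line
$\Lambda$, while $1,\xi,\ldots,\xi^{e-1}$ are linearly independent
over $\Omega$. Hence $c_iw=-w_i$ for every $i$. In other words,
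$$
SW'\subset W .
$$
Since $d>e$, the polynomial $g$ does not lie in $k[X]$, so
$\dim_kS\ge2$. If $\dim_kS\ge3$ then Lemma~\ref{lem1} shows that the
field $F:=k(S)$ has degree at most $N+1$ over $k$. As $g\in F[X]$,
we obtain
$$
n+e\le d\le[F(\xi):k]\le e(N+1)=n+e .
$$
Therefore $d=n+e$ and $F(\xi)=k(\xi)$, i.e. $S\subset k(\xi)$. This
proves that the conditions of Proposition~\ref{prop1} are necessary.

For sufficiency we extend~\cite[Lemmas~5.1 and~5.2]{bug_eve}. Let
$n=eN$. By~\eqref{eq_bounds}, we only need an $\Omega$-line that
meets $E_n$ in dimension at least $N+1$. First suppose that
$S=k+k\eta$ with $\eta\notin k$. Then $g=A-\eta B$, where $A,B\in
k[X]$, $B\ne0$ and $\deg B<\deg A=e$. The polynomials $A^iB^{N-i}$,
$0\le i\le N$, have distinct degrees not exceeding $n<d$. So their
values $\eta^iB(\xi)^N$ are $N+1$ independent elements of $E_n$ on
the line $\Omega B(\xi)^N$.

Now suppose that $d=n+e$ and $F=k(S)\subset k(\xi)$. The polynomial
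$g$ is irreducible over $F\subset\Omega$, so $[F:k]=d/e=N+1$. The
space $E_n$ has codimension $e-1$ in $k(\xi)$. Hence the condition
$\lambda F\subset E_n$ amounts to $(e-1)(N+1)<d$ homogeneous linear
equations in $\lambda\in k(\xi)$. For a non-zero solution $\lambda$,
the line $\Omega\lambda$ has the required property.
Proposition~\ref{prop1} is proved.

\medskip
If $e=2$ then $2\mu_n(\xi)$ is an integer, so $\mu_n(\xi)$ equals
one of the two bounds in~\eqref{eq_bounds}. For $k=\QQ$ and
$\Omega=\RR$ the space $S$ is spanned by $1$, $\xi+\oxi$ and
$\xi\oxi$. When $d>2$, the equality $\dim S=2$ is therefore
condition (i). Moreover, $S\subset\QQ(\xi)$ if and only if
$\oxi\in\QQ(\xi)$. Thus Theorem~\ref{th1} follows from
Proposition~\ref{prop1} and~\eqref{eq_complex}. In the same way,
Theorem~\ref{th3} follows from Proposition~\ref{prop1},
\eqref{eq_padic} and~\eqref{eq_bounds}.

\section{Application to analytic curves}\label{sec4}

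Here we prove Theorem~\ref{th2}. The case $n=1$ is trivial, because
$\ZZ+\ZZ\xi$ is discrete for non-real $\xi$. Let $n\ge2$.

We need the following case of the extremality criterion that was
stated in~\cite[Section~3]{abrs1} and proved in~\cite{abrs2}. Let
$M(t):\RR^{n+1}\to\RR^2$, $t\in I$, be a real analytic family of
linear maps. Assume that there are no subspace $0\ne
V\subset\RR^{n+1}$ and integer $r\ge0$ such that
\begin{equation}\label{eq_pencil}
\dim V>\frac{r(n+1)}2\qquad\mbox{and}\qquad \dim M(t)V\le
r\quad\mbox{for all }t\in I.
\end{equation}
Then, for almost all $t$, the supremum of those $w$ for which
$|M(t)\mathbf{q}|<|\mathbf{q}|^{-w}$ has infinitely many solutions
$\mathbf{q}\in\ZZ^{n+1}$ equals $(n-1)/2$.

Identify $\RR^{n+1}$ with the real polynomials of degree at most $n$
and $\RR^2$ with $\CC$, and put $M(t)P:=P(\xi(t))$. The function
$\xi$ is not constant, so $\xi(t)$ is transcendental for all but
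countably many $t$. For such $t$ the above supremum is
$w_n(\xi(t))$. It remains to exclude~\eqref{eq_pencil}.

The case $r\ge2$ is impossible since $\dim V\le n+1$. The case $r=0$
is impossible since $\xi$ takes infinitely many values. Let $r=1$,
so that $\dim V\ge n/2+1$. We apply Section~\ref{sec3} with $k=\RR$
and with $\Omega$ the field of fractions of the ring of real-valued
analytic functions on $I$. Then $L=\Omega(\xi)=\Omega(i)$, $e=2$ and
$d=\infty$. For non-zero $P,Q\in V$ the function
$P(\xi)\overline{Q(\xi)}$ is real-valued, hence
$P(\xi)/Q(\xi)\in\Omega$. Therefore $\mu_n(\xi)\ge\dim V\ge n/2+1$.
By~\eqref{eq_bounds} and Proposition~\ref{prop1}, the functions $1$,
$\xi+\oxi$ and $\xi\oxi$ are linearly dependent over $\RR$. This
means that $\xi(I)$ lies on a vertical line or on a circle with real
centre, contrary to the assumption. Theorem~\ref{th2} follows.

The condition on the curve cannot be dropped. For example, on the
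imaginary axis Dirichlet's theorem applied to the real number
$\xi^2$ gives $w_{2N}(\xi)\ge N$ at every transcendental point.

\section{The case of higher local degree}\label{sec5}

From now on $k=\QQ$, $\Omega=\QQ_p$ and $d<\infty$. The main step
towards Theorem~\ref{th4} is the following statement.

\begin{proposition}\label{prop2}
There is an effectively computable integer $C_0(e)\ge e$ with the
following property. If $C_0(e)\le n\le d-C_0(e)$ and
$\mu_n(\xi)>(n+1)/e$, then $a(\xi)>1$.
\end{proposition}

For $e=1$ we have $\mu_n(\xi)=n+1$, so assume that $e\ge2$. In the
proof of this proposition all implied constants depend only on $e$
and are effectively computable. We choose $C_0(e)$ large compared
with them.

Write $E:=E_n$. For an $\Omega$-linear operator $T$ on $L$ put
$$
\|T\|:=\dim_\QQ\big((E+TE)/E\big).
$$
Equivalently, $\|T\|$ is the codimension in $E$ of $\{x\in E:Tx\in
E\}$. We regard the elements of $L$ as operators of multiplication.
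Directly from the definition, $\|c\|=0$ for $c\in\QQ$, and
\begin{equation}\label{eq_norm}
\|\xi\|\le1,\qquad \|T+T'\|,\ \|TT'\|\le\|T\|+\|T'\|,\qquad
\|T^{-1}\|=\|T\|,
\end{equation}
the last equality being for invertible $T$. We will construct in
turn a projection, a subfield and a rational function.

\medskip\noindent{\bf Step 1.} {\em There is an $\Omega$-linear
projection $T\ne0,1$ of $L$ with $\|T\|=O(1)$.}

For an $\Omega$-subspace $\Lambda\subset L$ let
$$
\delta(\Lambda):=\frac{n+1}{e}\dim_\Omega\Lambda-\dim_\QQ(E\cap\Lambda).
$$
By~\eqref{eq_bounds}, we always have $\delta(\Lambda)\ge-e$. Also,
$$
\delta(\Lambda+\Lambda')+\delta(\Lambda\cap\Lambda')\le
\delta(\Lambda)+\delta(\Lambda'),\qquad
\delta(\xi^{\pm1}\Lambda)\le\delta(\Lambda)+1 .
$$
The first inequality holds because $E\cap(\Lambda+\Lambda')$
contains $(E\cap\Lambda)+(E\cap\Lambda')$, and the second because
$\|\xi^{\pm1}\|\le1$. Consequently, the property $\delta=O(1)$
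survives $O(1)$ operations of taking sums, taking intersections and
multiplying by $\xi^{\pm1}$.

By assumption, there is a subspace with $\delta(\Lambda)<0$. It
differs from $0$ and $L$. Let $t\le e$ be the largest integer for
which the sum
$$
M:=\Lambda+\xi\Lambda+\cdots+\xi^{t-1}\Lambda
$$
is direct. Then $\Lambda\cap\xi^{-t}M\ne0$. If this intersection is
smaller than $\Lambda$, we replace $\Lambda$ by it and start again.
After fewer than $e$ replacements we arrive at a subspace
$\Lambda\ne0,L$ with $\delta(\Lambda)=O(1)$ and $\xi^t\Lambda\subset
M$. Then $\xi M\subset M$, so $M=L$. Thus
$L=\Lambda\oplus\Lambda^*$, where
$\Lambda^*:=\xi\Lambda+\cdots+\xi^{t-1}\Lambda$ and
$\delta(\Lambda^*)=O(1)$.

Let $T$ be the projection onto $\Lambda$ along $\Lambda^*$. It maps
$(E\cap\Lambda)\oplus(E\cap\Lambda^*)$ into $E$, and this subspace
has codimension $\delta(\Lambda)+\delta(\Lambda^*)$ in $E$. Hence
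$\|T\|=O(1)$.

\medskip\noindent{\bf Step 2.} {\em There is a field $\Omega\subset
L'\subset L$ with $s:=[L:L']\ge2$ such that the minimal polynomial
$h(Y)=Y^s+b_{s-1}Y^{s-1}+\cdots+b_0$ of $\xi$ over $L'$ satisfies
$\|b_i\|=O(1)$ for all $i$.}

Take $L':=\{x\in L:xT=Tx\}$. This is a field containing $\Omega$. It
is not $L$, since the only $L$-linear projections of $L$ are $0$ and
$1$. Let $R$ be the $\Omega$-algebra of operators generated by $\xi$
and $T$. It contains $L$, so $L$ is a simple $R$-module whose ring
of endomorphisms is $L'$. By the density theorem, $R=\End_{L'}(L)$.
As $\dim_\Omega R\le e^2$, the algebra $R$ is spanned over $\Omega$
by the words in $\xi$ and $T$ of length less than $e^2$. Let $R_0$
be the $\QQ$-span of these words. By~\eqref{eq_norm}, $\|T'\|=O(1)$
for all $T'\in R_0$.

To recover the central elements $b_i$ we use alternating sums, a
device of Razmyslov and Zubrilin from the theory of polynomial
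identities (see~\cite{kkr}). Given operators $T_{j,l}\in R$ with
$1\le j\le s$ and $0\le l\le s$, define for $x_1,\ldots,x_s\in L$
$$
\Phi(x_1,\ldots,x_s):=\sum_{j=1}^s\sum_{\sigma}\sgn(\sigma)\,
T_{j,0}\,x_{\sigma(1)}\,T_{j,1}\,x_{\sigma(2)}\cdots
T_{j,s-1}\,x_{\sigma(s)}\,T_{j,s}\in R,
$$
where $\sigma$ runs over all permutations of $\{1,\ldots,s\}$. Since
$L'$ is central in $R$, the map $\Phi$ is $L'$-multilinear and
alternating. Put $\Phi_*:=\Phi(1,\xi,\ldots,\xi^{s-1})$.

Let $\ell_1,\ldots,\ell_s:L\to L'\subset L$ be the coordinates in
the basis $1,\xi,\ldots,\xi^{s-1}$. They belong to $R$. For the
choice
$$
T_{j,0}=\xi^{j-1}\ell_1,\qquad T_{j,l}=\ell_{l+1}\quad(1\le l\le
s-1),\qquad T_{j,s}=\ell_j,
$$
the operator $\Phi(x_1,\ldots,x_s)$ sends $v\in L$ to
$$
\det\big(\ell_i(x_m)\big)_{i,m}\cdot\sum_{j=1}^s\xi^{j-1}\ell_j(v)
=\det\big(\ell_i(x_m)\big)_{i,m}\cdot v .
$$
So $\Phi_*$ is the identity for this choice. Now write each
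$T_{j,l}$ as a linear combination of our words with indeterminate
coefficients. Then $\det_\Omega\Phi_*$ is a polynomial over $\Omega$
in these coefficients, and we have just seen that it is non-zero. It
cannot vanish at all rational points. Hence we can fix $T_{j,l}\in
R_0$ for which $\Phi_*$ is invertible.

Let $\Phi_i$ be obtained from $\Phi_*$ by replacing the argument
$\xi^i$ with $\xi^s=-\sum_m b_m\xi^m$. Then $\Phi_i=-b_i\Phi_*$,
and~\eqref{eq_norm} gives $\|b_i\|\le\|\Phi_i\|+\|\Phi_*\|=O(1)$.

\medskip\noindent{\bf Step 3.} {\em Let $b\in L$ and $m:=\|b\|$. If
$m\le n$ and $m<d-n-1$, then $b=\psi(\xi)$ for some $\psi\in\QQ(X)$
of degree at most $m$.}

Consider the space of pairs $(A,B)$ of rational polynomials of
degree at most $n$ with $A(\xi)=bB(\xi)$. Its dimension is
$n+1-m>0$. Choose a non-zero pair in it for which $u:=\max\{\deg
A,\deg B\}$ is minimal. Since $n<d$, we have $B(\xi)\ne0$, and $A,B$
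are coprime. On our space consider the linear map $(A_1,B_1)\mapsto
AB_1-A_1B$. Its kernel consists of the polynomial multiples of
$(A,B)$ and has dimension $n+1-u$. Its image consists of polynomials
of degree at most $n+u$ that vanish at $\xi$. Therefore
$$
u-m\le\max\{0,\ n+u+1-d\}.
$$
If $u>m$, this gives $m\ge d-n-1$, which is excluded. So $u\le m$
and we take $\psi=A/B$.

\medskip\noindent{\bf Step 4.} {\em There is an adapted function of
degree $s$.}

We follow the classical proof of L\"uroth's theorem. By Steps~2
and~3, $b_i=\psi_i(\xi)$ for functions $\psi_i\in\QQ(X)$ of degree
$O(1)$. They are not all constant, because $d>e\ge s$. Let
$\varphi=A/B$ be a non-constant one, written in lowest terms, and
let $B_*$ be the least common denominator of all $\psi_i$. Put
$$
G(X,Y):=B_*(X)\Big(Y^s+\sum_{i=0}^{s-1}\psi_i(X)Y^i\Big),\qquad
D(X,Y):=A(Y)B(X)-A(X)B(Y).
$$
As a polynomial in $Y$, $G$ is primitive over $\QQ[X]$. It has
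coefficients $B_*$ and $B_*\varphi$, which are divisible by $B$ and
$A$ respectively. Hence $\deg_XG\ge\deg\varphi=\deg_XD=\deg_YD$.

The polynomial $A(Y)-\varphi(\xi)B(Y)$ lies in $L'[Y]$ and vanishes
at $\xi$. So $D(\xi,Y)$ is divisible by $h(Y)=G(\xi,Y)/B_*(\xi)$.
Divide $D$ with remainder by $G/B_*$, which is monic in $Y$. The
coefficients of the remainder are rational functions of $X$ of
degree $O(1)$ that vanish at $\xi$. As $d\ge C_0(e)$, they are zero.
By Gauss's lemma, $D=GG_1$ with $G_1\in\QQ[X,Y]$. Comparing the
degrees in $X$, we see that $G_1\in\QQ[Y]$. A root $y$ of $G_1$
would give $A(y)B(X)=B(y)A(X)$ with $(A(y),B(y))\ne(0,0)$, which is
impossible for non-constant $\varphi$. So $G_1$ is constant and
$\deg\varphi=\deg_YG=s$.

Finally, $\Omega(\varphi(\xi))\subset L'$ gives
$s\le[L:\Omega(\varphi(\xi))]\le\deg\varphi=s$. Thus $\varphi$ is
adapted to $\xi$, and Proposition~\ref{prop2} is proved.

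\medskip
We now deduce Theorem~\ref{th4} with $C(e):=e\max_{e'\le e}C_0(e')$.
Let $\varphi=A/B$, with coprime $A,B\in\ZZ[X]$, be an adapted
function of degree $a=a(\xi)$. Put
$$
\eta:=\varphi(\xi),\qquad L_1:=\Omega(\eta),\qquad
e':=[L_1:\Omega]=e/a,\qquad N:=\lfloor n/a\rfloor .
$$
We have $a\ge[\QQ(\xi):\QQ(\eta)]\ge[L:L_1]=a$, so $\eta$ has degree
$d':=d/a$ over $\QQ$. If $\psi$ is adapted to $\eta$ then
$\psi\circ\varphi$ is adapted to $\xi$. Hence $a(\eta)=1$. Our
choice of $C(e)$ ensures that $C_0(e')\le N\le d'-C_0(e')$, and
Proposition~\ref{prop2} yields
$$
\mu_N(\eta)=\frac{N+1}{e'}=:\mu .
$$

Let $E':=\QQ+\QQ\eta+\cdots+\QQ\eta^N$. Then
$$
B(\xi)^NE'\ \subset\ E_n\ \subset\
E_{aN+a-1}=\bigoplus_{i=0}^{a-1}\xi^iB(\xi)^NE'.
$$
Indeed, the last sum is direct because $1,\xi,\ldots,\xi^{a-1}$ is a
basis of $L$ over $L_1$. It has dimension $a(N+1)$ and is contained
in $E_{aN+a-1}$, so the two spaces coincide. The first inclusion
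shows that $\mu_n(\xi)\ge\mu$.

To get the opposite inequality, identify $L$ with $L_1^a$ by means
of the basis $\xi^iB(\xi)^N$, so that $E_n\subset(E')^a$. Given an
$\Omega$-subspace $\Lambda\subset L_1^a$, let $\Lambda^{(i)}\subset
L_1$ be the set of $i$-th coordinates of those vectors in $\Lambda$
whose earlier coordinates vanish. Then
$$
\dim_\QQ(E_n\cap\Lambda)\le\sum_i\dim_\QQ(E'\cap\Lambda^{(i)})\le
\mu\sum_i\dim_\Omega\Lambda^{(i)}=\mu\dim_\Omega\Lambda .
$$
Hence $\mu_n(\xi)=\mu$. In view of~\eqref{eq_padic}, this
proves~\eqref{th4_eq} for $w_n(\xi)$.

It remains to treat $w_n^*(\xi)$. If $\alpha$ has degree at most $n$
and $|\xi-\alpha|_p\le 1$, then its minimal polynomial $P$ satisfies
$0<|P(\xi)|_p\ll|\xi-\alpha|_p$. Therefore $w_n^*(\xi)\le w_n(\xi)$.
For the converse, let $Q\to\infty$ and consider the lattice
$$
\Gamma_Q:=\{P\in\ZZ[X]:\deg P\le N,\ |P(\eta)|_p\le Q^{-\mu}\}.
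$$
Its index in $\ZZ^{N+1}$ is $O(Q^{\mu e'})=O(Q^{N+1})$. Since
$w_N(\eta)=\mu-1$ and $N<d'$, every non-zero element of $\Gamma_Q$
has height at least $Q^{1-o(1)}$. By Minkowski's second theorem,
$\Gamma_Q$ has a basis of polynomials of height at most
$Q^{1+o(1)}$.

Let $g_1\in\ZZ_p[X]$ be a non-zero scalar multiple of the minimal
polynomial of $\eta$ over $\QQ_p$. Its degree is $e'\le N$. An
integer polynomial $P$ of this degree that is close enough to $g_1$
lies in $\Gamma_Q$ and satisfies $|P'(\eta)|_p=|g_1'(\eta)|_p>0$. By
the ultrametric inequality, some element $P$ of our basis has
$|P'(\eta)|_p\ge|g_1'(\eta)|_p$.

For this $P$, the integer polynomial $P_1:=B^NP(A/B)$ has degree at
most $n$ and height at most $Q^{1+o(1)}$. The polynomial $A-\eta B$
is irreducible over $L_1$, so $\xi$ is a simple root of it and
$\varphi'(\xi)\ne0$. For large $Q$ we therefore have
$$
0<|P_1(\xi)|_p\ll Q^{-\mu},\qquad |P_1'(\xi)|_p\gg1 .
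$$
The quotient $P_1'(\xi)/P_1(\xi)$ is the sum of $1/(\xi-\alpha)$
over the roots $\alpha$ of $P_1$. So one of these roots satisfies
$0<|\xi-\alpha|_p\ll Q^{-\mu}$. By Gelfond's
lemma~\cite[Appendix~A]{bugeaud}, $H(\alpha)\ll H(P_1)\le
Q^{1+o(1)}$. Thus $w_n^*(\xi)\ge\mu-1$, which completes the proof of
Theorem~\ref{th4}.

\medskip
Both restrictions on $n$ in Theorem~\ref{th4} are needed. If
$a(\xi)=e$ then $g$ is proportional to $A-\eta B$ with
$\eta\in\QQ_p$, so $\dim S\le2$. Hence $a(\xi)=1$ whenever $e$ is
prime and $\dim S\ge3$. If moreover $S\subset\QQ(\xi)$, then
Theorem~\ref{th3} shows that~\eqref{th4_eq} fails for $n=d-e$. At
the other end, let $\theta\in\ZZ_p^*$ be algebraic of large degree,
and let $\xi$ be a root of the Eisenstein polynomial $X^3+p\theta
X+p\theta^2$. Then $e=\dim S=3$ and $d\ge\frac12\deg\theta$. The
numbers $1,\xi,\xi^3$ span a plane over $\QQ_p$, so
$w_3(\xi)\ge1/2$, whereas~\eqref{th4_eq} would give $1/3$.

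\end{document}
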